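# Relativistic Toda lattices of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m\ge2$ we give an integrable Newtonian lattice in which each particle interacts with $m$ neighbours on either side, together with a Lagrangian discretization, Lax representations and Bäcklund transformations. For $m=1$ the construction returns the relativistic Toda lattice and the two lattices of Suris. We also extend the Adler–Shabat classification of lattices of relativistic Toda type to every finite range. Beyond nearest neighbours, the new lattices and the Bogoyavlensky lattices are the only nonlinear connected ones with symmetries of arbitrarily high order.

## 1. Introduction

Our subject is integrable lattices in Newtonian form whose particles interact beyond nearest neighbours.

Suris [1] found the two lattices
$$\ddot x_k=\dot x_{k+1}e^{x_{k+1}-x_k}-e^{2(x_{k+1}-x_k)}-\dot x_{k-1}e^{x_k-x_{k-1}}+e^{2(x_k-x_{k-1})},\tag{1.1}$$
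$$\ddot x_k=\dot x_k^2\big(\dot x_{k+1}e^{x_{k+1}-x_k}-\dot x_{k-1}e^{x_k-x_{k-1}}\big).\tag{1.2}$$
He discretized them and related them to the relativistic Toda lattice [2]. All three belong, with $m=1$, to the class of Lagrangian lattices
$$\begin{gathered}\ddot x_k=\rho(\dot x_k)E_k,\\ E_k=\sum_{j=1}^m\Big[\dot x_{k+j}f_j(x_{k+j}-x_k)-\dot x_{k-j}f_j(x_k-x_{k-j})+q_j(x_{k+j}-x_k)-q_j(x_k-x_{k-j})\Big].\end{gathered}\tag{1.3}$$
We say that (1.3) is of *relativistic type and range $m$* if $\rho\not\equiv0$ and $f_m\not\equiv0$.

The new series of lattices is
$$\ddot x_k=\dot x_k\Big[\sum_{j=1}^{m-1}(\dot x_{k+j}-\dot x_{k-j})+\dot x_{k+m}f(x_{k+m}-x_k)-\dot x_{k-m}f(x_k-x_{k-m})\Big],\qquad f(\xi)=\frac{g^2e^\xi}{1+g^2e^\xi}.\tag{1.4}$$
For $m=1$ this is the relativistic Toda lattice. As $g^2\to\infty$ it becomes the Bogoyavlensky lattice [7] for the velocities,
$$\ddot x_k=\dot x_k\sum_{j=1}^{m}(\dot x_{k+j}-\dot x_{k-j}),\tag{1.5}$$
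and at $g=0$ it is (1.5) with $m-1$ in place of $m$.

Write $\widetilde x_k=x_k(t+h)$ and $\underset{\sim}{x}{}_k=x_k(t-h)$. The discretization of (1.4) is
$$\frac{e^{\widetilde x_k-x_k}-1}{e^{x_k-\underset{\sim}{x}{}_k}-1}=\frac{\big(1+g^2e^{x_{k+m}-x_k}\big)\big(1+g^2e^{x_k-\widetilde x_{k-m}}\big)}{\big(1+g^2e^{\underset{\sim}{x}{}_{k+m}-x_k}\big)\big(1+g^2e^{x_k-x_{k-m}}\big)}\;\prod_{j=1}^{m-1}\frac{e^{x_{k+j}-\underset{\sim}{x}{}_{k+j}}}{e^{\widetilde x_{k-j}-x_{k-j}}}.\tag{1.6}$$

We prove the following.

* The periodic lattice (1.4) and its discretization (1.6) are Liouville integrable, with the same explicit integrals. The discrete map is globally defined for every $h>0$ (Theorems 1 and 2).
* Both have two Bäcklund partners. For $m=1$ these are (1.1), (1.2) and their discretizations from [1] (Theorem 3).
* For $m\ge2$, every nonlinear connected lattice (1.3) of relativistic type with symmetries of arbitrarily high order reduces to (1.4) or (1.5) (Theorem 4).

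The case $m=1$ is well understood. Adler and Shabat [3] classified it, the review [4] also covers Lagrangians without translation invariance, and the discrete time versions are in [5, 6]. Newtonian lattices of longer range were given by Ustinov [8]; see also Carpentier [9]. They extend the ordinary Toda lattice, their forces involve many-body exponentials, and their outermost interaction does not depend on the velocities.

The four-term linear problem of Section 3 is known. It underlies the higher pentagram maps [10] and gives the dimer system [11] of a parallelogram [12]. The commutativity of its spectral invariants is known from those works, although we prove it here. To our knowledge, the lattices (1.4) and (1.6) with $m\ge2$ and the classification are new. The classification uses Adler's root extraction for difference operators [13].

In Sections 2–5 the lattice is periodic with period $N>m$, and $g^2>0$. In Section 6 it is infinite.

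## 2. The simplest flow of range $m$ and its discretization

Let $c_k,d_k>0$ and $v_k=c_k+d_k$. Consider the flow
$$\begin{aligned}\dot d_k&=d_k\Big(\sum_{j=1}^{m-1}(v_{k+j}-v_{k-j})+c_k-c_{k-m}\Big),\\ \dot c_k&=c_k\Big(\sum_{j=1}^{m}(v_{k+j}-v_{k-j})+d_{k-m}-d_k\Big).\end{aligned}\tag{2.1}$$
It is generated by $H=\sum_k(c_k+d_k)$ in the quadratic bracket
$$\begin{aligned}\{d_{k+j},d_k\}&=d_{k+j}d_k\quad(1\le j<m),&\{c_{k+j},c_k\}&=c_{k+j}c_k\quad(1\le j\le m),\\ \{c_{k+j},d_k\}&=c_{k+j}d_k\quad(0\le j<m),&\{d_{k+j},c_k\}&=d_{k+j}c_k\quad(1\le j\le m).\end{aligned}\tag{2.2}$$
Contributions are added when indices coincide modulo $N$. For $m=1$ these are the first flow and the quadratic bracket of [1].

For positive $N$-periodic sequences $u_k,\alpha_k$ put
$$\pi_k=u_{k-1}\cdots u_{k-m},\qquad a_k=\pi_k\alpha_k/\alpha_{k-m},$$
and consider the equations
$$hd_k=(\alpha_k-1)\frac{\pi_k}{\alpha_{k-m}},\qquad hc_k=(u_k-\alpha_k)\frac{\pi_k}{\alpha_{k-m}}.\tag{2.3}$$

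**Proposition 1.** *For every $h>0$, the system (2.3) has exactly one positive solution $(u,\alpha)$. It is analytic in $(c,d,h)$, also at $h=0$, and*
$$u_k=1+hv_k+O(h^2),\qquad \alpha_k=1+hd_k+O(h^2).$$

**Proof.** Write $u_k=U_k/U_{k-1}$ and $\psi_{k+m}=\alpha_kU_{k-1}$. Then (2.3) reads
$$\psi_{k+m}-U_{k-1}=hd_k\psi_k,\qquad U_k-\psi_{k+m}=hc_k\psi_k.$$
Eliminating $U$ gives
$$\psi_{k+m}=\psi_{k+m-1}+hd_k\psi_k+hc_{k-1}\psi_{k-1},\qquad \psi_{k+N}=z^{-N}\psi_k,\tag{2.4}$$
where $z>0$ and $z^{-N}=u_1\cdots u_N$. Conversely, a positive solution of (2.4) gives a positive solution of (2.3) through $U_k=\psi_{k+m}+hc_k\psi_k$.

Let $S$ be the cyclic shift matrix, $(S\psi)_k=\psi_{k+1}$. Put $Z=zS$, $C=\operatorname{diag}(c_k)$ and $D=\operatorname{diag}(d_k)$. Equation (2.4) says that $(z^k\psi_k)$ is a left eigenvector, with eigenvalue 1, of the irreducible nonnegative matrix $Z+h(D+CZ)Z^m$. The Perron root of this matrix is simple and grows from $0$ to $\infty$, with positive derivative in $z$. Hence $z$, and $\psi$ up to a factor, exist, are unique, and are analytic. At $h=0$ we have $z=1$ and $\psi$ constant, so the expansions follow from (2.3). ∎

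Define the discrete time map by
$$h\widetilde d_k=(\alpha_k-1)\frac{\pi_{k+m}}{\alpha_k},\qquad h\widetilde c_k=(u_k-\alpha_k)\frac{\pi_{k+m+1}}{\alpha_k},\tag{2.5}$$
or, equivalently,
$$a_k\widetilde d_k=\pi_{k+m}d_k,\qquad a_k\widetilde c_k=\pi_{k+m+1}c_k.\tag{2.6}$$
The terms of first order in $h$ in (2.6) give (2.1).

## 3. Lax representations

Introduce the matrix
$$K=I-Z-\lambda(D+CZ)Z^m.$$

**Proposition 2.** *The map (2.5) satisfies $K\mathbf B=\mathbf A\widetilde K$, where*
$$\mathbf A=\operatorname{diag}(a_k)-\tfrac h\lambda Z^{-m},\qquad \mathbf B=\operatorname{diag}(\pi_k)-\tfrac h\lambda Z^{-m}.$$
*The flow (2.1) satisfies $\dot K=KB-AK$, where*
$$B=\operatorname{diag}\Big(\sum_{j=1}^mv_{k-j}\Big)-\lambda^{-1}Z^{-m},\qquad A=B+\operatorname{diag}(d_k-d_{k-m}).$$
*Both preserve $\det K$.*

**Proof.** Compare powers of $\lambda$. The terms with $\lambda^{-1}$ agree identically, and the terms with $\lambda$ give (2.6). The remaining terms require
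$$\pi_k+hd_k=a_k+h\widetilde d_{k-m},\qquad a_k+hc_k=\pi_{k+1}+h\widetilde c_{k-m}.$$
By (2.3) and (2.5), both sides of the first equation equal $\pi_k(\alpha_k+\alpha_{k-m}-1)/\alpha_{k-m}$. Both sides of the second equal $\pi_ku_k/\alpha_{k-m}$, because $\pi_{k+1}u_{k-m}=\pi_ku_k$.

The matrices $\mathbf A$ and $\mathbf B$ split along the cycles of $k\mapsto k-m$, and $\prod a_k=\prod\pi_k$ on each cycle. Hence $\det\mathbf A=\det\mathbf B$, and $\det K$ is preserved. The assertions about the flow are the terms of first order in $h$. ∎

For a set $J\subset\mathbb Z_N$ with indicator function $\chi_k$, put $\nu_k=\chi_k+\dots+\chi_{k-m+1}$. Put also $e_k=c_k/d_k$ and $\mu=z^N$.

**Proposition 3.** *One has $\det K=R(\lambda,\mu)=\sum_{r,s}(-1)^{r+s+rs}R_{rs}\lambda^r\mu^s$, where*
$$R_{rs}=\sum_J\ \prod_{k\in J}d_k\prod_{k:\ \nu_k=s-1}\big(\chi_{k-m}e_{k-m}+1-\chi_k\big).\tag{3.1}$$
*The sum runs over the $r$-element sets $J$ for which every $\nu_k$ lies in $\{s-1,s\}$. All its terms are positive.*

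**Proof.** Expand the determinant by choosing in each row $k$ one of the entries $1$, $-z$, $-\lambda d_kz^m$, $-\lambda c_kz^{m+1}$. This is a jump $k\mapsto\sigma(k)$, either short (of length $0$ or $1$) or long (of length $m$ or $m+1$). Let $J$ be the set of sites with long jumps, and extend $\sigma$ periodically to $\mathbb Z$.

The number of jumps across the bond $(k,k+1)$ is
$$s_k=\nu_k+[\,k-m\text{ makes the long jump }m+1\,]+[\,k\text{ makes the short jump }1\,].$$
Moreover $s_k-s_{k-1}=1-\#\sigma^{-1}(k)$. So $\sigma$ is a bijection exactly when $s_k$ is a constant $s$, and the power of $z$ is then $Ns$.

For a bijection the two bracketed events exclude each other, since both jumps end at $k+1$. Therefore $\nu_k\in\{s-1,s\}$, and exactly one of the two events occurs at each $k$ with $\nu_k=s-1$. These choices are independent for different $k$, which gives (3.1) up to signs. A factor in (3.1) could vanish only if $\chi_k=1$ and $\chi_{k-m}=0$, and then $\nu_{k-1}=s-2$, which is excluded.

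Let $\iota$ be the number of short jumps of length 1 per period. An inversion $j<l$, $\sigma(j)>\sigma(l)$, requires $l\notin J$. Such a site $l$ takes part in $s$ inversions if $\sigma(l)=l$, and in $s-1$ if $\sigma(l)=l+1$. Thus there are $(N-r)s-\iota$ inversions per period. The permutation induced on $\mathbb Z_N$ has this parity plus $s(N-1)$, the parity of the shift by $s$. The matrix entries contribute $(-1)^{r+\iota}$, so the total sign is $(-1)^{r+s+rs}$. ∎

The mean of the $\nu_k$ is $rm/N$. If $N\nmid rm$, only $s=\lceil rm/N\rceil$ occurs. If $N\mid rm$, then $\nu_k$ is constant, so $J$ is invariant under $k\mapsto k+m$. In this case $s=rm/N$ and $s=rm/N+1$ occur, with coefficients $\sum_J\prod_{k\in J}d_k$ and $\sum_J\prod_{k\in J}c_k$. We set
$$I_r=R_{r,\lceil rm/N\rceil},\qquad r=1,\dots,N.$$
In particular, $I_1=H$ and $I_N=d_1\cdots d_N$.

By the proof of Proposition 1, the number
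$$\mu(h)=(u_1\cdots u_N)^{-1}\tag{3.2}$$
is the smallest positive root of $R(h,\cdot)$. This root is simple, and it is an integral of motion.

## 4. Parametrization of the quadratic bracket by canonical variables

Let $\{p_k,x_j\}=\delta_{kj}$, and put
$$d_k=\exp\Big(p_k+\sum_{j=1}^{m-1}(x_{k+j}-x_k)\Big),\qquad c_k=g^2e^{x_{k+m}-x_k}d_k.\tag{4.1}$$
These functions satisfy (2.2), and $e_k=g^2e^{x_{k+m}-x_k}$.

**Theorem 1.** *In the parametrization (4.1), the Hamiltonian $H$ generates the lattice (1.4). The map (2.5) lifts, by $\widetilde x_k=x_k+\log u_k$, to a symplectic map of $\mathbb R^{2N}$ with generating function*
$$\Lambda(\widetilde x,x)=\sum_k\Phi(\widetilde x_k-x_k)+\sum_k\sum_{j=1}^m\big[\Psi_j(x_{k+j}-\widetilde x_k)-\Psi_j(x_{k+j}-x_k)\big].$$
*Here $\Psi_j(\xi)=\xi^2/2$ for $j<m$, and*
$$\Phi(\xi)=\int_0^\xi\log\frac{e^\eta-1}{h}\,d\eta,\qquad \Psi_m(\xi)=\int_0^\xi\log(1+g^2e^\eta)\,d\eta.$$
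*The Newtonian form of this map is (1.6).*

**Proof.** We have $\dot x_k=\partial H/\partial p_k=v_k=d_k(1+e_k)$ and $c_k=v_kf(x_{k+m}-x_k)$. Substituting these into (2.1) gives (1.4).

By (2.6), $\widetilde e_k=e_ku_{k+m}/u_k$, so the lift is compatible with (4.1). The ratio of the two equations (2.3) gives $\alpha_k=(u_k+e_k)/(1+e_k)$. The first equations of (2.3) and (2.5) then become
$$hd_k=\frac{(u_k-1)(1+e_{k-m})}{(1+e_k)(1+e_{k-m}/u_{k-m})}\prod_{j=1}^{m-1}u_{k-j},\qquad h\widetilde d_k=\frac{u_k-1}{1+e_k/u_k}\prod_{j=1}^{m-1}u_{k+j}.$$
Their logarithms are $p_k=-\partial\Lambda/\partial x_k$ and $\widetilde p_k=\partial\Lambda/\partial\widetilde x_k$. Shifting the second equation back by one time step and comparing it with the first gives (1.6). ∎

**Theorem 2.** *The functions $I_1,\dots,I_N$ are functionally independent and in involution. Hence (1.4) and (1.6) are Liouville integrable. The map with step $h$ is the time-one flow of the Hamiltonian $-\int_0^h\log\mu(\eta)\,d\eta/\eta$. In particular, the maps with different steps commute.*

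**Proof.** *Independence.* List the sites as $0,m,2m,\dots$ until the cycle closes, then $1,1+m,\dots$, and so on. Call this list $k_1,\dots,k_N$, and let $J_r=\{k_1,\dots,k_r\}$.

A site $k$ contributes 1 to each of $\nu_k,\dots,\nu_{k+m-1}$. Along a cycle these intervals of indices abut, and a completed cycle covers $\mathbb Z_N$ uniformly. So for $J_r$ the numbers $\nu_k$ take only the values $\lfloor rm/N\rfloor$ and $\lceil rm/N\rceil$. Thus $J_r$ occurs in $I_r$, with a positive coefficient.

Fix $x$, put $p_{k_i}=-i\tau$, and let $\tau\to\infty$. The term $J_r$ dominates $I_r$. Hence $\partial\log I_r/\partial p_{k_i}$ tends to $1$ for $i\le r$ and to $0$ for $i>r$. The limit matrix is invertible, and the $I_r$ are analytic, so they are independent on a dense open set.

*Involutivity.* Let $\ell=\gcd(m,N)$ and $D_i=\prod_{k\equiv i\ (\ell)}d_k$. Then
$$\log D_i=\sum_{k\equiv i}p_k+\frac m\ell\sum_kx_k-m\sum_{k\equiv i}x_k.$$
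The flow of this function fixes every $c_k$ and $d_k$. For $N\mid rm$, the coefficients $R_{rs}$ are $I_r$ and $g^{2r}I_r$, and they are polynomials in the $D_i$. So they commute with all $I_n$.

For the other coefficients we use the spectrality property of Kuznetsov and Sklyanin [14]. By (3.2),
$$\mathcal E_h:=-\frac{\partial\Lambda}{\partial h}=\frac1h\sum_k(\widetilde x_k-x_k)=-\frac1h\log\mu(h).$$
On the space with coordinates $(x,p,h)$ we have $\sum\widetilde p_k\,d\widetilde x_k-\sum p_k\,dx_k=d\Lambda+\mathcal E_h\,dh$. Take the exterior derivative and contract with $\partial/\partial h$. This gives
$$\frac{\partial\widetilde x_k}{\partial h}=\frac{\partial\mathcal E_h}{\partial\widetilde p_k},\qquad \frac{\partial\widetilde p_k}{\partial h}=-\frac{\partial\mathcal E_h}{\partial\widetilde x_k},\tag{4.2}$$
where $\mathcal E_h$ is the same function of $(\widetilde x,\widetilde p)$ as of $(x,p)$, since it is an integral.

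As $I_n(\widetilde x,\widetilde p)$ does not depend on $h$, we obtain $\{\mu(h),I_n\}=0$. The bracket of $I_n$ with the identity $R(h,\mu(h))=0$ is therefore
$$\sum_{r:\ N\nmid rm}\pm\{I_r,I_n\}\,h^r\mu(h)^{\lceil rm/N\rceil}=0.$$
Since $\mu(h)\to1$ as $h\to0$, all the brackets vanish.

*Interpolation.* On a level set of $I_1$ and $I_N$, the point $(c,d)$ stays in a compact subset of the positive orthant, because $\prod c_k=g^{2N}I_N$. So the commuting flows of the $I_r$ are complete. Each $\mathcal E_\eta$ is a function of the $I_r$, and integrating (4.2) from $0$ to $h$ proves the last assertion. ∎

The spectral curves differ in kind from those of [1]. Let $\gcd(m,N)=1$ and $2\le m\le N-2$. The Newton polygon of $R$ has the interior points $(r,\lceil rm/N\rceil)$, $0<r<N$, and for generic values of the integrals these points index the holomorphic differentials [15]. Both $\lambda$ and $\lambda\mu$ occur as ratios of such differentials. So the curve is not hyperelliptic, unlike the curves for $m=1$.

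## 5. Two further parametrizations

Introduce new coordinates $y_k$ and $w_k$ by
$$e^{y_{k+m}-y_k}=c_k,\qquad e^{w_{k+m}-w_k}=\frac{c_k\cdots c_{k+m-1}}{d_k\cdots d_{k+m}}.\tag{5.1}$$

**Theorem 3.** *The relations (5.1) are preserved by the flow (2.1) and by the map (2.5) if*
$$\dot y_k=\sum_{j=0}^{m}c_{k-j}+\sum_{j=0}^{m-1}d_{k-j},\qquad e^{\widetilde y_k-y_k}=a_k+hc_k,$$
$$\dot w_k=d_k,\qquad e^{\widetilde w_k-w_k}=\alpha_k.$$
*If $\gcd(m,N)=1$, each of the pairs $(y,\dot y)$ and $(w,\dot w)$ determines $(c,d)$. Then $y$ and $w$ obey closed Newtonian equations, with integrals $I_r$. For $m=1$ these equations are (1.1) and (1.2).*

**Proof.** The second equation of (2.1) is $\dot c_k/c_k=\dot y_{k+m}-\dot y_k$. Since $a_k+hc_k=\pi_ku_k/\alpha_{k-m}$, equation (2.6) gives
$$\widetilde c_k/c_k=(a_{k+m}+hc_{k+m})/(a_k+hc_k).$$

The second right-hand side in (5.1) is $\Gamma_k=e_k\cdots e_{k+m-1}/d_{k+m}$. From $\dot e_k/e_k=v_{k+m}-v_k$ and (2.1) we get $\dot\Gamma_k/\Gamma_k=d_{k+m}-d_k$. From $\widetilde e_k/e_k=u_{k+m}/u_k$ and (2.6) we get $\widetilde\Gamma_k/\Gamma_k=\alpha_{k+m}/\alpha_k$.

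To recover $d$ from $(y,\dot y)$, or $\log c$ from $(w,\dot w)$, one inverts $I+S+\dots+S^{m-1}$. This is possible when $\gcd(m,N)=1$. For $m=1$ one has
$$d_k=\dot y_k-c_k-c_{k-1},\qquad c_k=\dot w_k\dot w_{k+1}e^{w_{k+1}-w_k},$$
and substitution into (2.1) gives (1.1) and (1.2). ∎

Here $y$ and $w$ are periodic up to additive constants. Equating the variables $(c,d)$ of the three descriptions gives the Bäcklund transformations. For $m=1$, the discrete equations are equations (1.4) and (1.5) of [1], the latter with $h$ replaced by $-h$. For $m\ge2$, the inverse matrix in the proof is not of finite range, and the two partners leave the class (1.3). The next section shows that this class contains no further examples.

## 6. Classification of the lattices of range $m\ge2$

Let $\rho,f_j,q_j$ be meromorphic near the origin, and write $v_k=\dot x_k$. Let $\mathcal F$ be the field of meromorphic germs in finitely many of the variables $v_k$ and $x_{k+1}-x_k$, and let $T$ be the shift of indices.

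A *symmetry* is an element $\varphi\in\mathcal F$ such that the flow $\partial_\tau x_k=T^k\varphi$, $\partial_\tau v_k=T^k\varphi_t$ commutes with (1.3). It has *order $n$* if it does not depend on $x_i,v_i$ for $i>n$, and $\partial\varphi/\partial v_n\ne0$. The condition on the velocity excludes trivial examples. For instance, if $\rho=v$, $q_j=0$ and the $f_j$ are arbitrary constants, then every $v_n\exp\big(-\sum_jf_j(x_{n+j}-x_{n-j})\big)$ is a symmetry, because it is constant in time.

We call (1.3) *connected* if the indices $j$ with $(f_j,q_j')\ne(0,0)$ have greatest common divisor 1. Any other lattice (1.3) consists of independent copies of a connected one.

**Theorem 4.** *A connected lattice (1.3) of relativistic type and range $m\ge2$ has symmetries of arbitrarily high order if and only if it is linear, or a substitution $x_k\mapsto\beta x_k+\varepsilon t$ brings it to (1.4) with some constant $g^2\neq0$ or to (1.5).*

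We work in the division ring $\mathcal F((T^{-1}))$ and write $G_i$ for the coefficient of $T^i$ in a series $G$. Put $\xi_k=x_{k+m}-x_k$. The linearization of (1.3) is $\delta\ddot x=P\,\delta\dot x+Q\,\delta x$, where
$$P_j=\rho(v_0)f_j(x_j-x_0),\qquad Q_j=\rho(v_0)\,(v_jf_j'+q_j')(x_j-x_0)\qquad(j>0).$$
The equation $F_t+F^2=PF+Q$ has a unique solution of degree $m$, found recursively from
$$F=P+(Q-F_t)F^{-1}.\tag{6.1}$$
It satisfies $F_j=P_j$ for $j>0$, and
$$F_0=\frac{v_0f_m'(\xi_0)+q_m'(\xi_0)}{f_m(\xi_0)}.$$

**Lemma 1.** *Let $\varphi$ be a symmetry of order $n\ge0$, with linearization $\varphi_x\,\delta x+\varphi_v\,\delta v$. Then $\Omega=\varphi_x+\varphi_vF$ has degree $n+m$, and $\Omega_t-[F,\Omega]=F_\tau$.*

**Proof.** The degree is clear. Let $\nabla_t$ and $\nabla_\tau$ be $\partial_t$ and $\partial_\tau$ minus the $2\times2$ linearization matrices of the two flows. These operators commute. For the columns $\mathbf e=(1,F)^{\sf T}$ and $\mathbf e'=(0,1)^{\sf T}$ we have
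$$\nabla_t\mathbf e=-\mathbf eF,\qquad \nabla_t\mathbf e'=-\mathbf e-\mathbf e'(P-F),\qquad \nabla_\tau\mathbf e=-\mathbf e\Omega-\mathbf e'Y,$$
with some series $Y$. The $\mathbf e'$-component of $\nabla_\tau\nabla_t\mathbf e=\nabla_t\nabla_\tau\mathbf e$ is $YF=(P-F)Y-Y_t$. Since $\deg(P-F)\le0<\deg F$, this forces $Y=0$. The $\mathbf e$-component is then the assertion. ∎

The next lemma is due to Adler [13], who states it for one dependent variable. We give a proof for our field.

**Lemma 2.** *Let $F$ be any series of degree $m\ge1$, and put $\mathcal DG=G_t-[F,G]$. Suppose that for every $\ell$ there is a series $\Omega$ of some degree $M\ge1$ with $\deg\mathcal D\Omega\le M+m-\ell$. Then there is a series $G$ with $\mathcal DG=0$ and $\deg(G-F)\le0$.*

**Proof.** Let $X$ be the leading term of $F$. A monomial of given degree that commutes with $X$ is unique up to a constant factor, because the ratio of the coefficients of two such monomials is $T^m$-invariant. Hence a constant multiple $\Omega_1$ of $\Omega^m$ has leading term $X^M$. It satisfies $\deg\mathcal D\Omega_1\le Mm+m-\ell$.

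(a) We construct $G$ with leading term $X$ such that
$$\deg\mathcal DG\le2m-i,\qquad \deg(G^M-\Omega_1)\le Mm-i,$$
by induction on $i=1,\dots,\ell$. For $i=1$ take $G=X$. For $i<\ell$, write the terms of these two degrees as $AX$ and $BX^{M-1}$, where $A,B$ are monomials of degree $m-i$. Let $\theta$ be conjugation by $X$, and write
$$\sigma(\theta)=1+\theta+\dots+\theta^{M-1}=M+(\theta-1)\sigma_1(\theta).$$
The terms of degree $Mm+m-i$ in $\mathcal D(G^M-\Omega_1)$ give $(1-\theta)B=\sigma(\theta)A$. Therefore $Y=-\big(B+\sigma_1(\theta)A\big)/M$ satisfies $(\theta-1)Y=A$ and $\sigma(\theta)Y=-B$. Replacing $G$ by $G+Y$ removes both terms.

(b) Fix $n\le\ell$. The first $n$ terms of the series $G$ with leading term $X$ and $\deg\mathcal DG\le2m-\ell$ form a nonempty affine space. Its dimension is less than $n$, by the uniqueness noted above. These spaces decrease with $\ell$, so they stabilize, and the stable space for $n+1$ maps onto the stable space for $n$. In the limit we obtain an exact solution $G$ with leading term $X$.

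(c) Suppose that $F'=F-G$ has positive degree. Then $G_t=[F',G]$. By (a) and (b), applied to $F'$, this equation also has a solution $G'$ with the same leading term as $F'$. Its solutions form a division ring with at most one leading term in each degree, up to a factor. So they are Laurent series with constant coefficients in a solution of least positive degree, and they commute. Hence $\mathcal D(G+G')=0$ and $\deg(F-G-G')<\deg F'$. Repeating this step finishes the proof. ∎

**Proof of Theorem 4.** Suppose first that there are symmetries of arbitrarily high order. By the two lemmas there is $G=F+W$ with $\deg W\le0$ and
$$G_t=[G,W].\tag{6.2}$$
The coefficient of $T^m$ gives
$$\rho'(v_0)E_0+\frac{f_m'}{f_m}(\xi_0)\,(v_m-v_0)=(T^m-1)W_0.\tag{6.3}$$

We use the following *test*. If $b\in\operatorname{Im}(T^n-1)$, then all partial derivatives of the formal sum $\sum_lT^{ln}b$ vanish. One consequence will be needed twice:

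(†) *If $E_0+b\in\operatorname{Im}(T^m-1)$, and $b$ involves only sites divisible by $m$, then $f_j=f_{m-j}$ and $q_j'=-q_{m-j}'$ are constants for $0<j<m$.*

Indeed, the test with $\partial/\partial v_j$ gives $f_j(x_j-x_0)=f_{m-j}(x_m-x_j)$. The test with $\partial/\partial x_j$ then gives $q_j'(x_j-x_0)=-q_{m-j}'(x_m-x_j)$.

*Step 1: $\rho$ is affine.* Test (6.3) with $\partial^2/\partial v_0\partial v_j$ and $\partial^2/\partial v_0\partial x_j$, where $0<j<m$. This gives $\rho''f_j=0$ and $\rho''q_j'=0$. Since the lattice is connected and $m\ge2$, we get $\rho''=0$. After a substitution $x_k\mapsto x_k+\varepsilon t$ and a rescaling of $f_j,q_j$, we may assume $\rho=v$ or $\rho=1$.

*Step 2: $\rho=v$.* By (†), for $0<j<m$ the $f_j$ are constants and we may take $q_j=b_j\xi$, with $b_j=-b_{m-j}$. The test of (6.3) with $\partial/\partial v_0$ gives
$$f_m'=f_m(\beta-f_m),\qquad \beta=\text{const}.\tag{6.4}$$
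Now (6.3) can be solved. Up to a constant, $T^mW_0$ equals
$$\omega=\beta v_m+\sum_{0<j<m}f_jv_j+v_0f_m(\xi_0)+\gamma,\qquad \gamma=\sum_{0<j<m}b_jx_j+q_m(\xi_0).$$

Suppose that $f_j=0$ for all $0<j<m$. The coefficient of $T^0$ in (6.2) then gives $\partial_t(F_0+W_0)\in\operatorname{Im}(T^m-1)$. The test with $\partial/\partial v_j$ gives $b_j=0$, which contradicts connectedness.

So there is a largest $j<m$ with $f_j\neq0$. Put $\delta=m-j$. The coefficient of $T^j$ in (6.2) is
$$f_jv_0\big(E_0-(T^j-1)W_0\big)=v_0f_m(\xi_0)\,T^m(W_{-\delta})-v_{-\delta}f_m(\xi_{-\delta})\,W_{-\delta}.$$
By (6.3) and (6.4),
$$E_0-(T^j-1)W_0=(1-T^{-\delta})\omega-\big(\beta-f_m(\xi_0)\big)(v_m-v_0).$$
Substitute $W_{-\delta}=f_jv_0+y$, and put $p(T)=\beta+f_1T+\dots+f_{m-1}T^{m-1}+\beta T^m$. We obtain
$$v_0f_m(\xi_0)\,T^m(y)-v_{-\delta}f_m(\xi_{-\delta})\,y=f_jv_0\Delta,\tag{6.5}$$
$$\Delta=\big[p(T)-\beta T^m-T^{-\delta}(p(T)-\beta)\big]v_0+(1-T^{-\delta})\gamma.$$
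The function $\Delta$ is affine in $v_{1-\delta},\dots,v_{m-1}$ and contains no other velocities. We claim that $y=0$.

* The function $y$ contains no $v_i$ with $i\ge0$. Otherwise, for the largest such $i$, the variable $v_{i+m}$ would occur only in the first term of (6.5).
* The function $v_{-\delta}y$ contains no $v_i$ with $i\le-\delta$. Otherwise the smallest such $v_i$ would occur only in the second term.

Thus $y$ involves at most the velocities $v_{-\delta},\dots,v_{-1}$, and neither $y$ nor $T^m(y)$ contains $v_0$. So (6.5) is polynomial in $v_0$, and its constant term gives $y=0$.

It follows that $\Delta=0$. The part without velocities shows that $\gamma$ is constant, so all $b_i$ vanish and $q_m$ is constant. The other part gives
$$(T^\delta-1)\,p(T)=\beta\,(T^{m+\delta}-1).$$
Since $p\ne0$, we have $\beta\neq0$, $\delta\mid m$ and $p=\beta(1+T^\delta+\dots+T^m)$. Connectedness forces $\delta=1$. After the scaling $x\mapsto\beta x$ we have $f_1=\dots=f_{m-1}=1$. By (6.4), either $f_m=1$ or $f_m=g^2e^\xi/(1+g^2e^\xi)$. These are (1.5) and (1.4).

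*Step 3: $\rho=1$.* The test of (6.3) with $\partial/\partial v_0$ gives $f_m=ae^{\beta\xi}$ with $a\neq0$. Adding a constant to $G$, we may assume $W_0=\beta v_0$.

Let a hat denote conjugation by $e^{\beta x_0}$, which multiplies the coefficient of $T^i$ by $e^{\beta(x_0-x_i)}$. Then (6.2) becomes
$$\hat G_t=[\hat G,V],\qquad V=\hat W-\beta v_0,\qquad \deg V\le-1,\qquad \hat G_m=a.$$
Descending induction on $i<m$ shows:

(‡) *If $\hat G_l$ is constant for all $l>i$, then $V_l$ is constant for all $l>i-m$, and $\partial_t\hat G_i=a(T^m-1)V_{i-m}$.*

For $0<i<m$, the coefficient $\hat G_i$ is the function $f_i(\xi)e^{-\beta\xi}$ of $\xi=x_i-x_0$. By (‡) and the test with $\partial/\partial v_i$, these coefficients are constant, successively for $i=m-1,\dots,1$. For $i=0$ we get
$$2\beta E_0+(q_m'/f_m)'(\xi_0)\,(v_m-v_0)=a(T^m-1)V_{-m}.\tag{6.6}$$

*Let $\beta\ne0$.* By (†), for $0<j<m$ the functions $f_j$ and $q_j'=b_j$ are constant. Since $f_je^{-\beta\xi}$ is also constant, $f_j=0$. Now (6.1) gives $F_{j-m}=b_j/T^{j-m}(P_m)$, so
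$$\hat G_{j-m}=(b_j/a)\,e^{\beta(x_0-x_j)}+\text{const}.$$
The coefficient of $T^{j-m}$ in $[\hat G,V]$ lies in $\operatorname{Im}(T-1)$, because $V_{-1},\dots,V_{1-m}$ are constant. The test with $n=1$ and $\partial/\partial v_0$ gives $b_j=0$. This contradicts connectedness.

*Let $\beta=0$.* Now all $f_j$ are constant. By (6.6) and the test, $q_m''$ is constant and $V_{-m}$ is affine in $v_0$. With $P_+=\sum_{j>0}f_jT^j$, equation (6.1) gives
$$F=P+QP_+^{-1}-a^{-1}\big(F_0^2+\partial_tF_0\big)T^{-m}+O(T^{-m-1}),\qquad F_0=q_m'(\xi_0)/a.$$
Modulo $\operatorname{Im}(T-1)$, the coefficient of $T^0$ in $G^2$ is therefore
$$F_0^2+2\sum_{l=1}^mf_lG_{-l}\equiv-F_0^2+\sum_{i=1}^m\kappa_i\,q_i'(x_i-x_0)+\kappa v_0+\text{const},$$
with constants $\kappa_i,\kappa$. Its time derivative lies in $\operatorname{Im}(T-1)$, since it is the coefficient of $T^0$ in the commutator $[G^2,V]$. The same holds for $\dot v_0=E_0$. The test with $n=1$ and $\partial^2/\partial v_0\partial x_m$ now gives $(q_m'')^2=0$.

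Next, let $0<j<m$ and suppose $q_i''=0$ for all $i>j$. By (6.1), $G_l$ is constant for $l>j-m$, and $G_{j-m}=q_j'(x_j-x_0)/a+\text{const}$. By (‡) and the test with $\partial/\partial v_j$, we get $q_j''=0$. So the lattice is linear.

*Step 4: the converse.* A linear lattice has the symmetries $\varphi=v_n$.

For (1.4), fix $n$ and take a large period $N$. For $r\le n$, formula (3.1) has $s=1$ and reads
$$I_r=\sum_{|J|=r}\ \prod_{k\in J}v_k\prod_{\{k,l\}\subset J}(1-f_{kl}).$$
Here $f_{kl}=1$ at distances less than $m$ (including $k=l$), $f_{k,k+m}=f(\xi_k)$, and $f_{kl}=0$ at larger distances. By Mayer's expansion [16], the coefficient of $\lambda^n$ in $\log(1+\sum_rI_r\lambda^r)$ is
$$\mathcal H_n=\frac1{n!}\sum_{k_1,\dots,k_n}v_{k_1}\cdots v_{k_n}\sum_{\mathcal G}\ \prod_{\{i,j\}\in\mathcal G}(-f_{k_ik_j}),$$
where $\mathcal G$ runs over the connected graphs on $\{1,\dots,n\}$.

By Theorem 2, $\{H,\mathcal H_n\}=0$. This identity is polynomial in $g^2$, so it holds for all $g^2$. The function $\varphi=\partial\mathcal H_n/\partial p_0$ is local and does not depend on $N$ for large $N$, so it is a symmetry of the infinite lattice. It involves only sites up to $(n-1)m$. The last of these enters only through the nonzero term
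$$(-1)^{n-1}v_0v_m\cdots v_{(n-1)m}\,f(\xi_0)\cdots f(\xi_{(n-2)m}).$$
So $\varphi$ has order $(n-1)m$. For (1.5), the same argument applies with $g=0$ and $m+1$ in place of $m$. ∎

## 7. Conclusion

The relativistic Toda lattice is the first member of an infinite series of integrable Newtonian lattices, one for each range of interaction. Its Lagrangian discretization and its Bäcklund transformations to (1.1) and (1.2) extend along the whole series. Within the class (1.3) of relativistic type, this series and its Bogoyavlensky limits exhaust the nonlinear connected lattices of range $m\ge2$ with symmetries of arbitrarily high order. In particular, (1.1) and (1.2) have no longer-range analogues in this class.

We have not treated open-end boundary conditions, lattices whose outermost interaction is independent of the velocities, or Lagrangians without translation invariance.
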